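\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mc}{$\widetilde{\mathfrak M}_c$}
\newcommand{\Z}{\tilde Z}
\newcommand{\C}{\tilde C}

\begin{document}

\title[Pseudofinite groups of dimension $2$]{Pseudofinite groups of dimension $2$ without the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Wagner's theorems that a broad pseudofinite \Mc-group has a broad finite-by-abelian subgroup, and that in integer dimension $2$ such a subgroup can be found with wide normaliser. The dimension may be coarse, and the classification of the finite simple groups is not used.
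\end{abstract}

\maketitle

\section*{Introduction}

Wagner \cite{Wa} proves two main theorems on pseudofinite groups which carry a dimension and satisfy the chain condition \Mc\ on centralisers. The first produces a big finite-by-abelian subgroup. The second says that in dimension $2$ this subgroup can be taken with wide normaliser, and leads to a wide soluble subgroup. Its proof analyses the socles of the approximating finite groups. It uses the classification of the finite simple groups, a theorem of Guralnick and Malle on products of conjugacy classes, Point's work on ultraproducts of Chevalley groups, and Ryten's bi-interpretability theorem.

We shall prove both theorems under their original hypotheses (Theorems \ref{abelian} and \ref{dim2}). In dimension $2$ the above results are not needed, nor are Schlichting's theorem and Hempel's commutator theorem. A single dimension count inside a conjugacy class shows that a counterexample has, modulo its almost centre, a strongly embedded subgroup. Bender's theorem then confines a subgroup of dimension $1$ to five sets of dimension $0$. The deep results we still use are the theorems of Feit--Thompson, Brauer--Suzuki and Bender, all of which are ingredients of the classification.

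The closest earlier work is that of Karhum\"aki and Wagner \cite{KW}, who treat dimensions $2$ and $3$ without the classification when the dimension is additive and \emph{fine}, meaning that sets of dimension $0$ are finite. They also mention an earlier preprint of Wagner for that case, which we have not seen; the supersimple case is in \cite{EJMR}. Bender's theorem already appears in \cite{KW}, where it is followed by a theorem of Ellers and Gordeev and the interpretation of a field. Here neither fineness nor additivity is assumed, and no field is interpreted. Studying involutions together with the disjoint conjugates of a subgroup of dimension $1$ goes back to Cherlin \cite{Ch}. Our proof of the first theorem keeps the outline of \cite{Wa}, and shortens it by pigeonhole arguments.

\section{Dimension}

We work in a fixed structure, and \emph{definable} means interpretable with parameters. Every definable set $X$ has a dimension $\dim(X)\in\Gamma\cup\{\pm\infty\}$, where $\Gamma$ is an ordered abelian group; fractions are taken in its divisible hull. Of the axioms in \cite{Wa} we only need the following, which are assumed throughout.
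\begin{itemize}
\item {\em Algebraicity:} Non-empty finite sets have dimension $0$, and $\dim(\emptyset)=-\infty$.
\item {\em Union:} $\dim(X\cup Y)$ is the larger of $\dim(X)$ and $\dim(Y)$.
\item {\em Strong fibration:} If all fibres of a definable map $X\to Y$ have dimension $d$, then $\dim(X)=\dim(Y)+d$.
\end{itemize}
The dimension is \emph{integer} if $\Gamma=\mathbb Z$.

\begin{definition}
A definable group $G$ is \emph{broad} if $0<\dim(G)<\infty$. A definable section $H$ of a broad group $G$ is \emph{$G$-broad} if $k\dim(H)\ge\dim(G)$ for some $k<\omega$. A definable subgroup is \emph{wide} in $G$ if it has the same dimension as $G$.
\end{definition}

All groups considered will have dimension $<\infty$. By the axioms, dimension is monotone, preserved by definable bijections, and additive on products. For definable $K\le H\le G$ and $g\in G$ we have
$$\dim(H)=\dim(K)+\dim(H/K)\quad\text{and}\quad\dim(g^H)=\dim(H)-\dim(C_H(g)).$$
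Thus definable subgroups of finite index are wide. If $K$ and $L$ are wide in $H$, then so is $K\cap L$, because $H/(K\cap L)$ embeds into $H/K\times H/L$.

\begin{lemma}\label{lower}
Let $d=\frac1m\dim(D)$, where $m\ge1$ and $D$ is definable with $0\le\dim(D)<\infty$. If all fibres of a definable map $f:X\to Y$ have dimension at most $d$, then $\dim(X)\le\dim(Y)+d$.
\end{lemma}
\begin{proof}
Map the disjoint union of $X^m$ and $Y^m\times D$ to $Y^m$, applying $f$ coordinatewise on the first part and the projection on the second. Every fibre has dimension exactly $\dim(D)$. Hence $m\dim(X)\le m\dim(Y)+\dim(D)$.
\end{proof}

\begin{lemma}\label{quotient}
If $Z$ is a definable normal subgroup of $G$ and $g\in G$, then
$$\dim(C_G(g))-\dim(Z)\le\dim(C_{G/Z}(gZ))\le\dim(C_G(g)).$$
\end{lemma}
\begin{proof}
Write $C_{G/Z}(gZ)=P/Z$. Then $C_G(g)\le P$ and $g^P\subseteq gZ$, so $\dim(P)$ lies between $\dim(C_G(g))$ and $\dim(C_G(g))+\dim(Z)$.
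\end{proof}

\section{Almost centralisers}

\begin{definition}
A group $G$ is \Mc\ if for some $n<\omega$ every chain
$$G>C_G(g_0)>C_G(g_0,g_1)>\cdots$$
with all successive indices at least $n$ has fewer than $n$ steps. For subgroups $H$ and $K$ of any group, the \emph{almost centraliser} $\C_K(H)$ is the subgroup of those $k\in K$ for which $|H:C_H(k)|$ is finite. The \emph{almost centre} of $H$ is $\Z(H)=\C_H(H)$.
\end{definition}

Intersecting with a subgroup $H$ cannot increase indices. So the same $n$ bounds the chains $H>C_H(g_0)>\cdots$ with $g_i\in G$, and in particular $H$ is \Mc.

A \emph{centraliser} will always be that of a finite tuple. A $G$-broad centraliser $C$ is \emph{minimal} if for all $g\in G$ the group $C_C(g)$ has finite index in $C$ whenever it is $G$-broad. Minimal wide centralisers are defined in the same way. In an \Mc-group every $G$-broad (or wide) centraliser contains a minimal one, since the index can be infinite at fewer than $n$ steps.

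\begin{fact}[B.~H.~Neumann \cite{Ne}]\label{neumann}
\leavevmode
\begin{enumerate}
\item If a group is a finite union of subgroups, one of them has finite index.
\item A group whose conjugacy classes have bounded finite size has finite derived subgroup, i.e.\ is finite-by-abelian.
\end{enumerate}
\end{fact}

The next lemma and its proof are taken from \cite[Lemma 4.4]{Wa}.

\begin{lemma}\label{bound}
Let $H$ be a subgroup of an \Mc-group $G$. Then $|H:C_H(g)|$ is bounded for $g\in\C_G(H)$. Hence $\Z(H)$ is finite-by-abelian, and if $H$ is definable, so are $\C_G(H)$ and $\Z(H)$.
\end{lemma}
\begin{proof}
Let $H_0$ be the last term of a longest chain $H>C_H(g_0)>\cdots$ whose indices are finite and at least $n$. For $g\in\C_G(H)$ we get $|H_0:C_{H_0}(g)|<n$, whence $|H:C_H(g)|<n\,|H:H_0|$. The rest follows from this bound and Fact \ref{neumann}(2).
\end{proof}

We only need the uniform case of Hempel's symmetry theorem \cite{He}. It follows from a covering argument, similar to one of Belyaev used in \cite{HP}.

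\begin{lemma}\label{symmetry}
Let $A$ and $B$ be subgroups of a group, with $|B:C_B(a)|\le n$ for all $a\in A$. Then $|B:\C_B(A)|\le n$.
\end{lemma}
\begin{proof}
Take $b_0,\ldots,b_n\in B$. For each $a\in A$ two of the conjugates $a^{b_i}$ coincide, so $A=\bigcup_{i<j}C_A(b_ib_j^{-1})$. By Fact \ref{neumann}(1) some $b_ib_j^{-1}$ with $i<j$ lies in $\C_B(A)$.
\end{proof}

\section{Pseudofinite dimensional groups}

An infinite group is \emph{pseudofinite} if it satisfies the first-order theory of finite groups. Every subgroup constructed below is definable with parameters in the language of groups, so this theory also holds in the sections we form.

A group is \emph{semisimple} if it has no non-trivial abelian normal subgroup. Equivalently, no element $h\ne1$ commutes with all its conjugates, which is a first-order condition.

\begin{fact}[Feit--Thompson \cite{FT}]\label{odd}
Finite groups of odd order are soluble. Consequently, a semisimple pseudofinite group has an involution.
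\end{fact}

Part (2) of the following lemma is the count of Brauer and Fowler \cite{BF}, and part (3) is \cite[Proposition 4.1]{Wa}.

\begin{lemma}\label{BF}
Let $H$ be a broad group.
\begin{enumerate}
\item If $h\in H$ commutes with all its conjugates, then $2\dim(C_H(h))\ge\dim(H)$.
\item If $m\ge1$ and $\dim(C_H(h))\le\frac1m\dim(H)$ for all $h\ne1$, then every involution $i$ satisfies $2\dim(C_H(i))\ge(1-\frac1m)\dim(H)$.
\item If $H$ is pseudofinite, then $\dim(C_H(h))\ge\frac13\dim(H)$ for some $h\ne1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) holds because $h^H\subseteq C_H(h)$.

For (2), put $I=i^H$ and consider the map $(j,k)\mapsto jk$ on pairs of distinct elements of $I$. If $jk=h$, then $j$ inverts $h$ and determines $k$. So the fibre over $h\neq1$ embeds into a coset of $C_H(h)$. By Lemma \ref{lower} the set of these pairs has dimension at most $(1+\frac1m)\dim(H)$. So has the diagonal of $I\times I$, and therefore
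$$2\dim(H)-2\dim(C_H(i))=\dim(I\times I)\le\bigl(1+\tfrac1m\bigr)\dim(H).$$

If (3) fails, $H$ is semisimple by (1), and has an involution by Fact \ref{odd}. Now (2) with $m=3$ gives a contradiction.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.11]{Wa}}]\label{abelian}
Let $G$ be a broad pseudofinite \Mc-group, and $C$ a minimal $G$-broad centraliser. Then $\Z(C)$ has finite index in $C$, and contains a centraliser of finite index in $C$. In particular, $G$ has a $G$-broad finite-by-abelian centraliser.
\end{theorem}
\begin{proof}
Put $Z=\Z(C)$. By Lemma \ref{bound} it is definable and finite-by-abelian, and there is $n$ with $|z^C|\le n$ for all $z\in Z$. By minimality, $C_C(g)$ is not $G$-broad for $g\in C\setminus Z$.

If $Z$ were not $G$-broad, then $C/Z$ would be $G$-broad, while by Lemma \ref{quotient} none of its non-trivial elements would have a $G$-broad centraliser. This contradicts Lemma \ref{BF}(3). So $Z$ is $G$-broad. Every element of $\C_C(Z)$ thus has a $G$-broad centraliser in $C$, and lies in $Z$. Lemma \ref{symmetry} now yields $|C:Z|\le n$.

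Choose a representative $g$ for each non-trivial coset of $Z$ in $C$. As $C_Z(g)$ is not $G$-broad, it has infinite index in $Z$, and we can pick $n+1$ elements $c\in Z$ with distinct conjugates $g^c$. Let $\bar c$ list all the elements picked. If $gz$ centralised $\bar c$ for some $z\in Z$, then $g^c=gz\,(z^{-1})^c$ would take at most $n$ values for $c$ in $\bar c$, which is false. Hence $C_C(\bar c)\le Z$. This centraliser has finite index in $C$, since $\bar c$ lies in $Z$.
\end{proof}

\section{Pseudofinite \Mc-groups of dimension $2$}

A proper subgroup $N$ of a finite group $F$ is \emph{strongly embedded} if $N$ has even order and $N\cap N^g$ has odd order for all $g\in F\setminus N$.

\begin{fact}\label{bender}
Let $F$ be a finite group without non-trivial normal subgroups of odd order, and $S\ne1$ a Sylow $2$-subgroup.
\begin{enumerate}
\item {\rm(Burnside; Brauer--Suzuki \cite{BS})} If $S$ is cyclic or generalised quaternion, then $F$ has a central involution.
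\item {\rm(Bender \cite{Be})} If $S$ is neither, and $N$ is strongly embedded in $F$, then $N$ is conjugate to $N_F(S)$. Moreover, $F$ has a normal subgroup of odd index isomorphic to $\mathrm{PSL}_2(q)$, $\mathrm{Sz}(q)$ or $\mathrm{PSU}_3(q)$, where $q\ge4$ is a power of $2$.
\end{enumerate}
\end{fact}

\begin{fact}[see \cite{Su,SF}]\label{classes}
For $q\ge4$ a power of $2$, each of the groups $\mathrm{PSL}_2(q)$, $\mathrm{Sz}(q)$ and $\mathrm{PSU}_3(q)$ has exactly $|S|+1$ Sylow $2$-subgroups $S$. They have respectively $2$, $4$ and $2+\gcd(3,q+1)$ conjugacy classes of $2$-elements, the identity included.
\end{fact}

These facts are used only through the following consequence, which concerns a special case of a configuration studied by Hering \cite{Her}.

\begin{cor}\label{five}
Let $F$ be a finite semisimple group and $A\le N<F$. Suppose that $N$ has an involution, that all involutions of $N$ lie in $A$, and that $A\cap N^g=1$ for all $g\in F\setminus N$. Then $A$ meets at most five conjugacy classes of $F$.
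\end{cor}
\begin{proof}
Clearly $N$ is strongly embedded. By semisimplicity and Fact \ref{odd}, the group $F$ has no non-trivial normal subgroup of odd order and no central involution. So Fact \ref{bender}(2) applies; call the normal subgroup it provides $L$. As $L$ contains all $2$-elements of $F$, we have $|F:N|=|S|+1$. Now $A$ acts freely on the $|S|$ cosets $Ng\ne N$. Hence $A$ is a $2$-group, $A\le L$, and Fact \ref{classes} gives the bound.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.1]{Wa}}]\label{dim2}
Suppose the dimension is integer, and let $G$ be a pseudofinite \Mc-group with $\dim(G)=2$. Then some broad definable finite-by-abelian subgroup of $G$ has wide normaliser.
\end{theorem}
\begin{proof}
Suppose there is no such subgroup. We may replace $G$ by a minimal wide centraliser. Then $Z=\Z(G)$ consists of the elements with wide centraliser. It is definable, normal and finite-by-abelian, so $\dim(Z)=0$.

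Write $C(\cdot)$ for centralisers in $G$. For $a\in G$ with $\dim(C(a))=1$ put
$$A_a=\{g\in G:\dim(C(a,g))=1\}\quad\text{and}\quad N_a=N_G(A_a).$$
Since the wide subgroups of $C(a)$ are closed under finite intersections, $A_a$ is a subgroup. It contains $Z$ and $a$, and $(A_a)^g=A_{a^g}$.

Let $b\in A_a\setminus Z$. Then $\dim(C(b))=1$. For $g\in A_a$ the group $C(a,b,g)$ is wide in $C(a)$, so $g\in A_b$. As $a\in A_b\setminus Z$, symmetry gives $A_b=A_a$. It follows that
\begin{equation}\label{TI}
\text{if $b$ and $b^g$ both lie in $A_a\setminus Z$, then $g\in N_a$.}\tag{$*$}
\end{equation}
In particular $C(b)\le N_a$ for all $b\in A_a\setminus Z$.

\begin{claim}\label{c1}
$A_a$ and $N_a$ are definable of dimension $1$.
\end{claim}
\begin{proof}[Proof of Claim]
Let $B\le C(a)$ be a minimal $G$-broad centraliser. As $B$ is wide in $C(a)$, we have $g\in A_a$ if and only if $\dim(C_B(g))=1$. By minimality this means $A_a=\C_G(B)$. So $A_a$ and $N_a$ are definable by Lemma \ref{bound}.

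The group $B\cap A_a=\Z(B)$ has finite index in $B$ by Theorem \ref{abelian}, and so has $\C_B(A_a)$ by Lemmas \ref{bound} and \ref{symmetry}. Their intersection lies in $\Z(A_a)$. Thus $\Z(A_a)$ is broad, definable and finite-by-abelian. It is normalised by $N_a$, which therefore cannot be wide. Hence $1\le\dim(A_a)\le\dim(N_a)\le1$.
\end{proof}

\begin{claim}\label{c2}
If $x\in N_a$ and $\dim(C(x))\ge1$, then $x\in A_a$.
\end{claim}
\begin{proof}[Proof of Claim]
Write $A=A_a$, $N=N_a$ and $K=C(x)$, and suppose $x\notin A$. Then $x\notin Z$, so $\dim(K)=\dim(x^G)=1$. Moreover $\dim(K\cap N)=0$. Indeed, otherwise $K\cap N$ and $C(a)$ are both wide in $N$, whence so is $C(a,x)$, and $x\in A$.

Therefore $\dim(x^A)=1$. As $x$ normalises $A$, the set $X=(x^{-1}x^A)\setminus Z$ is a subset of $A\setminus Z$, of dimension $1$. Since $K$ centralises $x$, we have a definable map
$$X\times K\to x^{-1}x^G,\qquad(s,k)\mapsto s^k.$$
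If $s^k=t^l$ for two pairs $(s,k)$ and $(t,l)$, then $kl^{-1}\in K\cap N$ by \eqref{TI}. So each fibre embeds into a coset of $K\cap N$. Lemma \ref{lower} with $d=0$ gives $2=\dim(X\times K)\le\dim(x^G)=1$, a contradiction.
\end{proof}

We use bars for images in $\bar G=G/Z$. Then $\dim(\bar G)=2$, and by Lemma \ref{quotient}
$$\dim(C_{\bar G}(\bar g))=\dim(C(g))\le1\quad\text{for all }\bar g\ne1.$$

\begin{claim}\label{c3}
$\bar G$ is semisimple.
\end{claim}
\begin{proof}[Proof of Claim]
Suppose $\bar a\ne1$ commutes with all its conjugates. Then $\dim(C(a))=1$ by Lemma \ref{BF}(1). Let $g\in G$ and $x=a^g$. As $a^x\in aZ\subseteq A_a\setminus Z$, we get $x\in N_a$ from \eqref{TI}. So $a^g=x\in A_a\setminus Z$ by Claim \ref{c2}, and $g\in N_a$ by \eqref{TI} again. Thus $N_a=G$, contradicting Claim \ref{c1}.
\end{proof}

By Fact \ref{odd} there is an involution $\bar a\in\bar G$. By Lemma \ref{BF}(2) with $m=2$, the centraliser of every involution of $\bar G$ has positive dimension, hence dimension $1$. So we may put $A=A_a$ and $N=N_a$. Then $\bar a\in\bar A\le\bar N<\bar G$, and by Claim \ref{c2} all involutions of $\bar N$ lie in $\bar A$. If $b\in(A\cap N^g)\setminus Z$, then $\dim(C(b))=1$, so $b\in A^g$ by Claim \ref{c2} applied to $a^g$, and $g\in N$ by \eqref{TI}. Thus $\bar A\cap\bar N^{\bar g}=1$ for all $\bar g\notin\bar N$.

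For given formulas defining $A$, $N$ and $Z$, Corollary \ref{five} is a first-order statement, so it applies to $\bar G$. Hence $\bar A$ meets at most five conjugacy classes of $\bar G$. But for $b\in A\setminus Z$ we have $b^G\cap A=b^N$ by \eqref{TI}, and
$$\dim(b^NZ)\le\dim(b^N\times Z)=\dim(N)-\dim(C(b))=0.$$
(The inequality holds because $b^NZ$ is the union of the cosets of $Z$ in the $\bar N$-class of $\bar b$, which has dimension at most $\dim(b^N)$ by Lemma \ref{quotient} applied in $N$ and $\dim(Z)=0$.) So $A$ is covered by $Z$ and finitely many sets $b^NZ$, all of dimension $0$. This contradicts $\dim(A)=1$.
\end{proof}

The soluble subgroup is now obtained as in \cite{Wa}.

\begin{cor}[{\cite[Corollary 5.2]{Wa}}]
Suppose the dimension is integer. Let $G$ be a pseudofinite group of dimension $2$, all of whose definable sections are \Mc. Then $G$ has a wide definable soluble subgroup.
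\end{cor}
\begin{proof}
If $E$ is a definable finite-by-abelian group, then $C_E(E')$ is definable, nilpotent, characteristic and of finite index in $E$. So Theorem \ref{dim2} provides a broad definable nilpotent subgroup $K$ with wide normaliser $M$. If $K$ is not itself wide, then $\dim(K)=\dim(M/K)=1$. By Theorem \ref{abelian} and the same remark, $M/K$ has a definable nilpotent subgroup $R/K$ of dimension $1$. Then $R$ is soluble of dimension $2$.
\end{proof}

\end{document}
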